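\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\sphere}{S^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Prime knots and branched covers]{On the determination problem for cyclic branched covers of prime knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 57K10; Secondary 57M12, 57M60, 57K30}

\begin{abstract}
This paper determines which collections of cyclic branched covers suffice to distinguish all prime knots in the $3$-sphere. A prime knot shares its $n$-fold cover with another knot for at most two integers $n\geq 3$, and if there are two, they are coprime. Any four covers therefore determine a prime knot. In contrast with the hyperbolic case, three do not: for all coprime $m,n\geq 3$, there are inequivalent prime knots with the same $2$-, $m$- and $n$-fold covers. In particular, the optimal constant in a question of Boileau-Flapan is five.
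\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Throughout, manifolds are smooth and oriented, and homeomorphisms and group actions are smooth and preserve orientation. Two knots $K,K'$ in $\sphere$ are \emph{equivalent}, written $K\simeq K'$, if a self-homeomorphism of $\sphere$ carries one to the other. Given $n\geq 2$, let $\Sigma_n(K)$ be the $n$-fold cyclic cover of $\sphere$ branched along $K$. A knot $K'$ is an \emph{$n$-twin} of $K$ if
\[\Sigma_n(K')\cong\Sigma_n(K)\quad\text{and}\quad K'\not\simeq K.\]
Viro \cite{Vir:76} observed that reversing one summand of a composite knot may change the knot, though it changes none of its cyclic branched covers. Prime knots behave better: by Kojima \cite{Koj:86}, a prime knot has no $n$-twin once $n$ exceeds a bound depending on the knot. Boileau-Flapan \cite{BoiFla:95} raised the following uniform version.

\begin{question}\label{ques:BF}
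For which $N$, if any, do the covers $\Sigma_2(K),\dots,\Sigma_N(K)$ determine every prime knot $K$?
\end{question}

More generally, we say a set $S$ of integers greater than one \emph{determines prime knots} if there is no pair of prime knots that are $n$-twins for all $n\in S$.

\begin{problem}\label{prob:sets}
Find all sets that determine prime knots. In particular, do any three cyclic branched covers determine a prime knot?
\end{problem}

Both are settled here. We refer to Paoluzzi \cite{Pao:26} for a recent survey of the subject.

\subsection{Twins of hyperbolic knots}
Conway mutation produces $2$-twins \cite{Vir:76}. Twins of any order arise from the construction of Nakanishi \cite{Nak:81} and Sakuma \cite{Sak:81}: take a link with two unknotted components and linking number prime to $n$, and lift each component to the $n$-fold cover branched along the other. Zimmermann \cite{Zim:97} applied this to three-component links with a cyclic symmetry, and obtained hyperbolic knots that are twins for two different orders. Building on \cite{Zim:97,Zim:98}, Paoluzzi proved that a third order cannot be added.

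\begin{theorem}[{\cite{Pao:05}}]\label{intro:known_hyperbolic}
A hyperbolic knot is determined by any three of its cyclic branched covers.
\end{theorem}

For a prime alternating knot, a single cover of order at least three is enough \cite{Pao:21}.

\subsection{Twins of prime knots}
Satellite knots are harder to treat, since a twin may correspond to a symmetry of only a part of the knot exterior. The closest result to ours, due to Boileau-Paoluzzi, concerns odd prime orders.

\begin{theorem}[{\cite{BoiPao:08}}]\label{intro:known_prime}
A prime knot has a $p$-twin for at most two odd primes $p$, and it has at most one $p$-twin for each odd prime $p$.
\end{theorem}

Thus $\{3,5,7\}$ determines prime knots, and one can take $N=7$ in Question \ref{ques:BF}, whereas $N=4$ works for hyperbolic knots. Theorem \ref{intro:known_prime} does not cover composite orders or the order two. To our knowledge, it was not known whether Theorem \ref{intro:known_hyperbolic} holds for all prime knots, even with three replaced by a larger number.

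\subsection{JSJ-decomposition and slopes}
Our strategy resembles that of Koda-Ozawa-Wang \cite{KodOzaWan:25} on handlebody-knots. They recover the information lost in passing to the exterior by recording slopes on the characteristic surface, and they control symmetries by restricting them to canonical parts of the exterior. We do the same for the passage from $K$ to $\Sigma_n(K)$.

Every characteristic torus of $\Sigma_n(K)$, $n\geq 3$, receives a canonical slope from each of its two sides. Filling an invariant piece along these slopes turns it into a cyclic branched cover of $\sphere$ in its own right. The Seifert fibered pieces are then handled by comparing slopes and multiplicities, and the hyperbolic pieces by comparing symmetries.

Several ingredients have earlier sources. The use of the JSJ-tree and of symmetries of a part of the exterior comes from \cite{BoiPao:08}. Lemma \ref{lm:partners} adapts the Sylow arguments of Zimmermann \cite{Zim:98} and Reni-Zimmermann \cite{RenZim:01}, and Lemma \ref{lm:cyclic} is known; compare Sakuma \cite{Sak:86}. Our examples combine Zimmermann's construction with Viro's reversal.

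\subsection{Main results}
The first result extends Theorem \ref{intro:known_prime} to all orders greater than two.

\begin{theorem}[Theorem \ref{teo:bound}]\label{intro:teo:bound}
A prime knot has an $n$-twin for at most two integers $n\geq 3$. If there are two, they are coprime. For each $n\geq 3$, it has at most one $n$-twin.
\end{theorem}

The second shows that Theorem \ref{intro:known_hyperbolic} fails for prime knots.

\begin{theorem}[Theorem \ref{teo:examples}]\label{intro:teo:examples}
Given coprime $m,n\geq 3$, there are infinitely many pairs of prime knots that are simultaneously $2$-twins, $m$-twins and $n$-twins.
\end{theorem}

Together they solve Problem \ref{prob:sets} and Question \ref{ques:BF}.

\begin{corollary}\label{intro:cor:sets}
A set $S$ determines prime knots if and only if it is not contained in $\{2,m,n\}$ for any coprime $m,n\geq 3$. In particular,
\begin{enumerate}[label=\textnormal{(\roman*)}]
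\item any four cyclic branched covers determine a prime knot, and three in general do not;
\item $\{2,\dots,N\}$ determines prime knots if and only if $N\geq 5$.
\end{enumerate}
\end{corollary}

\section{Conventions and Preliminaries}\label{sec:prelim}
\subsection{Convention}
Prime knots are non-trivial, $E(J)$ denotes the exterior of a knot $J$, and \emph{hyperbolic} means that the interior has a complete hyperbolic metric of finite volume. We use the following standard results.
\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item\label{F:linear} A finite group action on $\sphere$ is conjugate to an orthogonal action. A finite group action on a hyperbolic $3$-manifold is conjugate to an isometric one, and if there are cusps, the conjugating map may be chosen isotopic to the identity \cite{MeeSco:86,DinLee:09}.
\item\label{F:orbifold} Given a hyperbolic link in $\sphere$, delete at least one component and assign orders at least three to the others. The resulting orbifold is hyperbolic. A hyperbolic knot with order $n\geq 3$ also gives a hyperbolic orbifold, except for the figure-eight knot with $n=3$, which gives a Euclidean one. These are consequences of the orbifold theorem \cite{BoiPor:01,Dun:88}.
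\item\label{F:prime} $K$ is prime if and only if $\Sigma_n(K)$ is irreducible and not $\sphere$. This follows from the equivariant sphere theorem and the Smith conjecture \cite{MorBas:84}. In particular, a twin of a prime knot is prime.
\end{enumerate}

A \emph{rotation group} of $\sphere$ is a non-trivial finite group fixing a circle, its \emph{axis}, pointwise. By \ref{F:linear}, it is cyclic and acts freely off the axis, its quotient is $\sphere$, and both the axis and its image are unknotted.

\begin{lemma}[Disks]\label{lm:disks}
Let $\Gamma$ be a finite group acting on $\sphere$ whose quotient is a $3$-sphere with branch set a link $B$. Let $U$ be a $\Gamma$-invariant trivial link disjoint from the preimage of $B$. Then the components of $U/\Gamma$ bound disjoint disks, each meeting $B$ transversely in at most one point.
\end{lemma}
\begin{proof}
Choose an invariant family of disjoint longitudes on $\partial E(U)$ with at least one on each torus. By the equivariant Dehn lemma \cite{MeeYau:81}, it bounds an invariant family of disjoint disks in $E(U)$. The stabilizer of a disk acts freely on its boundary, so it is trivial or acts by rotations about a single point. The images of the disks are therefore disjoint disks in $E(U/\Gamma)$, each meeting $B$ at most once. Their boundaries are essential in $\partial E(U/\Gamma)$, and hence are longitudes.
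\end{proof}

\subsection{A knot exterior and its pieces}\label{subsec:exterior}
We recall the JSJ-decomposition of the exterior of a non-trivial knot $K$; see Budney \cite{Bud:06}. Each characteristic torus bounds a solid torus containing $K$ on one side, and the exterior of a non-trivial knot, a \emph{companion}, on the other. It thus carries a meridian and a longitude, as does $\partial E(K)$. Each piece $X$ has one \emph{outer} boundary torus, the one facing $K$, and its other boundary tori are \emph{inner}. The piece containing $\partial E(K)$ is the \emph{root}.

Filling $X$ along the meridian of its outer torus and the longitudes of its inner tori yields $\sphere$. The cores of the filling solid tori form a link $K_X\cup U_X$ with exterior $X$, where $K_X$ is the outer core. The link $U_X$ is trivial or empty, and the longitudes of its components are the meridians of the corresponding companions.

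A non-hyperbolic piece is one of the following. Here $f$ is the class of a regular fiber, and $(\mu,\lambda)$, $(\mu_1,\lambda_1)$ are the meridian-longitude pairs of the outer and an inner torus, respectively.
\begin{itemize}
\item A \emph{torus knot space} of type $(p,w)$, where $|p|,w\geq 2$ are coprime. There is no inner torus, and $f=pw\mu+\lambda$.
\item A \emph{cable space} of type $(p,w)$, where $|p|\geq 1$ and $w\geq 2$ are coprime. There is one inner torus, and $f=pw\mu+\lambda=p\mu_1+w\lambda_1$.
\item A \emph{composing space}. There are at least two inner tori, and $f$ is the meridian on every boundary torus.
\end{itemize}
In the first two cases, $K_X$ is the torus knot $T(p,w)$. The knot $K$ is prime if and only if its root is not a composing space.

Denote by $E_d(J)$ the $d$-fold cyclic cover of $E(J)$, $d\geq 1$. Its boundary is a single torus, whose rational homology we identify with that of $\partial E(J)$. An integral basis is then $(d\mu,\lambda)$. The JSJ-decomposition of $E_d(J)$ is the lift of that of $E(J)$.

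\subsection{A branched cover and its pieces}\label{subsec:cover}
Let $K$ be prime and $n\geq 3$. Set $M:=\Sigma_n(K)$, and let $C$ be the covering group and $\tilde K$ the preimage of $K$. The preimage $N$ of the union of the root and a tubular neighborhood of $K$ is called the \emph{root} of $C$.

If the root of $E(K)$ is hyperbolic, then so is $N$, with the one exception in \ref{F:orbifold}. If it is a torus knot space, then $N=M$ is Seifert fibered. If it is a cable space, then $N$ is Seifert fibered over a cover of the disk with cone points of orders $w,n$, which is a hyperbolic orbifold since $n\geq 3$. The other Seifert fibered pieces of $E(K)$ have hyperbolic bases as well. Their covers thus have unique fibrations, and fibrations that do not match across a torus do not match upstairs either. Consequently, the characteristic tori of $M$ are precisely the lifts of those of $E(K)$. Each of them cuts off some $E_d(J)$ with $d\mid n$, so the dual graph is a tree.

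Given a piece $Q$ of $M$ and a torus $T\subset\partial Q$, the \emph{filling slope} on $T$ is the unique slope that is rationally null-homologous in the side of $T$ not containing $Q$. Denote by $\hat Q$ the closed manifold obtained by filling $Q$ along these slopes. Note that $\hat Q$ depends only on $M$ and $Q$, and not on $C$. We say $T$ is \emph{outer for $C$} if it separates $Q$ from $N$, and \emph{inner for $C$} otherwise.

\begin{lemma}[Filling]\label{lm:filling}
Let $Q$ be a $C$-invariant piece of $M$, and $X$ the corresponding piece of $E(K)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{itm:filled} The action of $C$ extends to $\hat Q$, and identifies it with $\Sigma_n(K_X)$. Its fixed circle is $\tilde K$ if $Q=N$, and is the core at the outer torus otherwise.
\item\label{itm:inner} If $X$ is a composing space, then every torus in $\partial Q$ is $C$-invariant. If $X$ is a cable space of type $(p,w)$, then $Q$ has $g:=\gcd(n,w)$ inner tori, $C$ permutes them transitively, and each cuts off a copy of $E_{n/g}(J)$, for some companion $J$.
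\item\label{itm:fiber} If $Q$ is Seifert fibered, then the filling slope on $T\subset\partial Q$ is the fiber if and only if $X$ is a composing space and $T$ is outer.
\end{enumerate}
\end{lemma}
\begin{proof}
On an inner torus, the longitude of the companion lifts homeomorphically and bounds a lifted Seifert surface, so it is the filling slope. Suppose $Q\neq N$. Then the outer torus is $C$-invariant. Hence the winding number of $K$ in the solid torus bounded by its image is prime to $n$, and $Q\rightarrow X$ is the $n$-fold cyclic cover given by the linking number with $K_X$. The preimage of a meridian of this solid torus is connected and bounds the preimage of a meridian disk, so it is the filling slope. This proves \ref{itm:filled}. The other assertions can now be read off from the list in Section \ref{subsec:exterior}.
\end{proof}

If $\Sigma_n(K')\cong M$, we identify the two manifolds, and write $C',\tilde K',N'$ for the objects associated with $K'$. Fix a hyperbolic metric on each hyperbolic piece. After a conjugation of each, $C$ and $C'$ preserve the same family of characteristic tori and act by isometries on the hyperbolic pieces; this is assumed from now on. We are still free to conjugate $C'$ by elements of the group generated by $C$ and $C'$.

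\section{Slopes and multiplicities}\label{sec:slopes}

\begin{lemma}[Seifert invariants]\label{lm:seifert}
Let $a,b\geq 1$ be coprime and $k\geq 1$, and set $\alpha:=\gcd(a,k)$, $\beta:=\gcd(b,k)$. The fibration of $\sphere$ with regular fiber $T(\pm a,b)$ lifts to a Seifert fibration of $\Sigma_k(T(\pm a,b))$ over an orientable surface of genus $\frac12(\alpha-1)(\beta-1)$. The two cores and the knot lift, respectively, to
\[\beta\text{ fibers of multiplicity }\frac a\alpha,\qquad
\alpha\text{ of multiplicity }\frac b\beta,\qquad
\text{one of multiplicity }\frac k{\alpha\beta}.\]
These three multiplicities are pairwise coprime, and the other fibers are regular. The Euler number is $\mp(\alpha\beta)^2/abk$, and the base orbifold has Euler characteristic $\alpha\beta\,(\frac1a+\frac1b+\frac1k-1)$.
\end{lemma}
\begin{proof}
Up to sign, a regular fiber has linking number $ab$ with the knot, and the cores of multiplicities $a,b$ have linking numbers $b,a$, respectively. The cover thus has degree $k/\alpha\beta$ on regular fibers. It induces an $\alpha\beta$-fold cyclic cover of $S^2(a,b,k)$ with local degrees $\alpha,\beta,\alpha\beta$ at the three cone points. The assertions follow from the Riemann-Hurwitz formula and the naturality of the Euler number.
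\end{proof}

The next lemma is well known, and a proof is included for completeness.

\begin{lemma}[Closed Seifert case]\label{lm:closed_seifert}
If $K$ is prime, $n\geq 3$ and $\Sigma_n(K)$ is Seifert fibered, then $K$ has no $n$-twin.
\end{lemma}
\begin{proof}
Suppose $\Sigma_n(K')\cong\Sigma_n(K)$. By Section \ref{subsec:cover}, each of $K,K'$ is a torus knot, or the figure-eight knot with $n=3$. The cover is flat in the latter case and has non-zero Euler number in the former, so we may assume $K=T(\pm a,b)$ and $K'=T(\pm a',b')$ with $a,b,a',b'\geq 2$. By Lemma \ref{lm:seifert}, the only spherical bases that occur are $S^2(2,2,2)$, $S^2(2,3,3)$ and $S^2(2,3,5)$. The cover is thus not a lens space, and its fibration over an orientable base is unique up to isomorphism \cite{Orl:72}.

We claim $\alpha\beta=\alpha'\beta'$. Otherwise $r:=n/\alpha\beta$ and $r':=n/\alpha'\beta'$ differ, and we may assume $r'>1$. Exactly one fiber has multiplicity $r'$, so, after exchanging $a,b$ if necessary, $r'=a/\alpha$ and $\beta=1$. Since $r'$ divides $n=\alpha r$ and is prime to $r$, we have $\alpha\geq 2$. The base thus has genus zero, and the multiplicity $b$ occurs $\alpha\geq 2$ times. In genus zero, a repeated multiplicity occurs $\alpha'\beta'$ times, so $\alpha'\beta'=\alpha=\alpha\beta$, a contradiction.

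The Euler number now determines $ab$ and the sign, and the Euler characteristic of the base determines $a+b$. Hence $K\simeq K'$.
\end{proof}

\begin{lemma}[Meridional slope]\label{lm:meridian}
Let $J,J'$ be oriented non-trivial knots, and $h:E_d(J)\rightarrow E_d(J')$ a homeomorphism sending $(\mu,\lambda)$ to $(\mu',\lambda')$. Then $J,J'$ are equivalent as oriented knots.
\end{lemma}
\begin{proof}
We induct on the number of pieces of $E(J)$. Let $X,X'$ be the roots of $E(J),E(J')$, and $\tilde X,\tilde X'$ their preimages. We may assume $h(\tilde X)=\tilde X'$. Then $h$ sends the longitudes on the inner tori to longitudes, since they are characterized homologically. The number of boundary tori and the fiber slope on the outer torus show that $X,X'$ are of the same kind.

\subsection*{Case 1: $X$ is hyperbolic}
Isotope $h$ to be an isometry on $\tilde X$. The covering groups act on the outer cusps as the translations by multiples of $\mu$ and $\mu'$, respectively. An isometry is determined by its restriction to a cusp, so $h\vert_{\tilde X}$ conjugates one group to the other and descends to $\bar h:X\rightarrow X'$. This map preserves the outer meridian and the inner longitudes, and hence extends to a self-homeomorphism of $\sphere$ carrying $U_X$ to $U_{X'}$. It therefore preserves the inner meridians too. Applying the induction hypothesis to $h$ on the components of the complement of $\tilde X$, we see that $\bar h$ extends over the exteriors of the companions.

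\subsection*{Case 2: $X$ is a composing space}
The oriented fiber is preserved, and it represents $d$ times the meridian on each boundary torus. By induction, $J$ and $J'$ have the same oriented prime summands.

\subsection*{Case 3: $X$ is a torus knot space or a cable space of type $(p,w)$}
The fiber slope on the outer torus gives $pw=p'w'$, and $h$ sends $f$ to $f'$. The horizontal surface in $X$ meeting the outer torus in $\lambda$ lifts homeomorphically to $\tilde X$. Its Euler characteristic is that of the base orbifold of $\tilde X$ times the distance between $\lambda$ and the fiber of $\tilde X$, and is hence the same for $X$ and $X'$. It equals $|p|+w-|p|w$ for a torus knot space, and $|p|-|p|w$ for a cable space.

In the former case, $J,J'$ are the same torus knot, which is invertible. In the latter, $(p,w)=(p',w')$. Since $h$ preserves $f$ and intersection numbers, it sends $\lambda_1$ to $\lambda_1'$ rather than $-\lambda_1'$. The identity $f=p\mu_1+w\lambda_1$ then shows that it sends $\mu_1$ to $\mu_1'$. By induction, the oriented companions are equivalent, and so are $J,J'$.
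\end{proof}

\begin{corollary}\label{cor:same_axis}
In the setting of Section \ref{subsec:cover}, if $\tilde K=\tilde K'$, then $K\simeq K'$.
\end{corollary}
\begin{proof}
The exterior of this circle is both $E_n(K)$ and $E_n(K')$, and the meridians agree. Apply Lemma \ref{lm:meridian} with suitable orientations.
\end{proof}

\begin{lemma}[Common root]\label{lm:common_root}
If $N=N'$ is Seifert fibered with non-empty boundary, then $K\simeq K'$.
\end{lemma}
\begin{proof}
The knots $K,K'$ are cables of types $(p,w),(p',w')$ on companions $J,J'$. The unique fibration of $N$ extends to $\hat N=\Sigma_n(T(p,w))$, and is described by Lemma \ref{lm:seifert} with $(a,b,k)=(|p|,w,n)$. Thus $N$ has $\beta$ boundary tori, and the filling cores have multiplicity $|p|/\alpha$.

If $\beta\geq 2$, the genus of the base determines $\alpha$, and then the exceptional fibers in $N$ determine $w/\beta$. If $\beta=1$, then $w$ is the only multiplicity of an exceptional fiber in $N$ that is prime to $n$, and it occurs $\alpha$ times. In either case $\alpha$ and $w$, and hence $|p|$, are determined by $M$ and $N$. The Euler number gives the sign of $p$, so $(p,w)=(p',w')$.

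A torus in $\partial N$ cuts off a manifold that is both $E_d(J)$ and $E_d(J')$, where $d=n/\beta$. Orient $J,J'$ so that $\lambda_1=\lambda_1'$. Then $\mu_1'=\mu_1+t\lambda_1$, for some rational $t$. Since $p\mu_1+w\lambda_1$ and $p\mu_1'+w\lambda_1$ represent the same slope, $t=0$. By Lemma \ref{lm:meridian}, $J\simeq J'$, and therefore $K\simeq K'$.
\end{proof}

\section{Symmetries of the pieces}\label{sec:symmetry}
Let $X$ be a hyperbolic piece of a knot exterior. Denote by $G(X)$ the group of isometries of $X$ that act on the outer cusp by translations and permute the longitudinal slopes of the inner tori. It extends to a finite group acting on $(\sphere,K_X,U_X)$ and preserving the orientation of $K_X$.

We use repeatedly that $X$ contains neither a compressing disk for its boundary nor an annulus joining essential curves on two different boundary tori. In particular, no component of $K_X\cup U_X$ bounds a disk meeting the rest of the link in at most one point.

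\begin{lemma}[Cyclicity]\label{lm:cyclic}
$G(X)$ acts freely on $K_X$, and is therefore cyclic.
\end{lemma}
\begin{proof}
Otherwise, $G(X)$ contains a rotation group with axis $K_X$. Then $K_X$ is unknotted, so $U_X\neq\emptyset$. Lifting a disk given by Lemma \ref{lm:disks}, we obtain a disk bounded by a component of $U_X$ that meets the rest of the link at most once, a contradiction.
\end{proof}

Let $\rho<G(X)$ be a rotation group of order at least three. Its axis $a$ is disjoint from $K_X$, and is either disjoint from $U_X$ or a component of it. We say $\rho$ is \emph{reducing} if, in $\sphere/\rho$, the knot $K_X/\rho$ is trivial and the components of $(U_X-a)/\rho$ bound disjoint disks, each meeting $K_X/\rho$ at most once. The disks may meet the image of $a$ arbitrarily.

\begin{lemma}[Maximality]\label{lm:maximal}
A reducing group $\rho$ contains every element of $G(X)$ that fixes its axis pointwise.
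\end{lemma}
\begin{proof}
Let $\rho^+$ be the group of these elements, and suppose $\sigma:=\rho^+/\rho$ is non-trivial. Then $\sigma$ is a rotation group of $\sphere/\rho$. Set $U:=U_X-a$.

If $U=\emptyset$, apply Lemma \ref{lm:disks} to $\sigma$ and the trivial knot $K_X/\rho$. The resulting disk in $\sphere/\rho^+$ lifts to a disk in $\sphere$ bounded by $K_X$ and meeting $a$ at most once, a contradiction.

If $U\neq\emptyset$, let $Y$ be the double cover of $\sphere/\rho$ branched along $K_X/\rho$. Since $\rho$ is reducing, $Y$ is a $3$-sphere, and the preimage of $U/\rho$ is a trivial link. The lifts of the elements of $\sigma$ form a finite group acting on $Y$, with quotient $\sphere/\rho^+$ and branch set the image of $K_X\cup a$. By Lemma \ref{lm:disks}, the components of $U/\rho^+$ bound disjoint disks, each meeting this image at most once. Lifting one of them to $\sphere$, we obtain a disk bounded by a component of $U$ that meets the rest of $K_X\cup U_X$ at most once, again a contradiction.
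\end{proof}

\begin{corollary}\label{cor:two_reducing}
$G(X)$ has at most two reducing subgroups, and if it has two, their orders are coprime.
\end{corollary}
\begin{proof}
By Lemma \ref{lm:maximal}, distinct reducing subgroups have distinct axes. They thus intersect trivially, and, since $G(X)$ is cyclic, have coprime orders. A cyclic subgroup of $\mathrm{SO}(4)$ lies in a maximal torus, so its elements have at most two axes in total.
\end{proof}

Now fix $n\geq 3$, and let $H$ be a finite group acting effectively on a closed $3$-manifold $Y$. A subgroup $C<H$ is called a \emph{covering group} if $Y\rightarrow Y/C$ is an $n$-fold cyclic cover of $\sphere$ branched along a knot, possibly trivial. All non-trivial elements of $C$ then have the same fixed circle $a(C)$. The pointwise stabilizer of a circle is cyclic, so $a(C)$ determines $C$. Two distinct commuting covering groups are called \emph{partners}.

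\begin{lemma}[Partners]\label{lm:partners}
Let $C,C'<H$ be covering groups.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{itm:disjoint} If $C'$ is a partner of $C$, then $a(C)\cap a(C')=\emptyset$, and $C'$ descends to a rotation group of $Y/C$ of order $n$ with axis $a(C')/C$.
\item\label{itm:unique} $C$ has at most one partner.
\item\label{itm:conjugate} $C'$ is conjugate in $H$ to $C$ or to its partner.
\end{enumerate}
\end{lemma}
\begin{proof}
The stabilizer of $a(C)$ acts linearly on a tubular neighborhood of $a(C)$. Its elements preserving the orientation of $a(C)$ thus form an abelian group $H(C)$, and its other elements are involutions with fixed points on $a(C)$. Since $n\geq 3$, any covering group that preserves $a(C)$ lies in $H(C)$.

In particular, a partner $C'$ acts on $a(C)$ by rotations. It acts freely there, for otherwise $a(C')=a(C)$. This gives \ref{itm:disjoint}.

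Two partners of $C$ both lie in $H(C)$, so they descend to commuting rotation groups of $\sphere=Y/C$. If their axes were different, they would generate a group $\Z_n\times\Z_n$ acting freely off the two axes, by \ref{F:linear}. This group would act freely on the circle $a(C)/C$, which is impossible. The axes therefore coincide, and so do their preimages. This proves \ref{itm:unique}.

For \ref{itm:conjugate}, note first the following.
\begin{equation}\label{eq:commute}
\text{If a covering group $C_1$ meets $H(C)$ non-trivially, then it commutes with $C$.}
\end{equation}
Indeed, $C$ commutes with a non-trivial element of $C_1$, so it preserves $a(C_1)$ and lies in $H(C_1)$.

Choose a prime power $q\geq 3$ dividing $n$, and denote by $P(C_1)$ the subgroup of order $q$ of a covering group $C_1$. Let $S$ be a Sylow subgroup of $H$ containing $P(C)$. After a conjugation, $P(C')<S$. Let $\mathcal C$ be the set consisting of $C$ and its partner, if it has one. Let $S_0<S$ be the stabilizer of $\mathcal C$ under conjugation, so $P(C)<S_0$.

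\medskip\noindent
\textbf{Claim: If $C_1$ is a covering group with $P(C_1)<S_0$, then $C_1\in\mathcal C$.}

Let $x$ generate $P(C_1)$. If $x$ preserves $a(C)$, then $x\in H(C)$, as its order is at least three. Otherwise $x$ exchanges $a(C)$ with the fixed circle of the partner, which is disjoint from it, so $a(C_1)$ misses $a(C)$. Then $x^2\neq 1$ preserves $a(C)$ and has no fixed point on it, so $x^2\in H(C)$. In both cases the claim follows from \eqref{eq:commute} and \ref{itm:unique}.

\medskip
By the claim, an element of $S$ normalizing $S_0$ conjugates $C$ to a member of $\mathcal C$. By \ref{itm:unique}, it then preserves $\mathcal C$. Thus $S_0$ is its own normalizer in the nilpotent group $S$, so $S_0=S$. Applying the claim to $C'$ finishes the proof.
\end{proof}

We return to the setting of Section \ref{subsec:cover}. If a hyperbolic piece $Q$ is invariant under $C$ and $C'$, then their restrictions generate a finite group of isometries that preserves the filling slopes. This group acts on $\hat Q$, and by Lemma \ref{lm:filling}\ref{itm:filled}, Lemma \ref{lm:partners} applies to it. The next lemma is what is needed at the Seifert fibered pieces.

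\begin{lemma}[Degree]\label{lm:degree}
Let $A$ be the side containing $N$ of a $C$-invariant characteristic torus of $M$. Then there is at most one divisor $d$ of $n$ such that $A\cong E_d(J)$, for some knot $J$.

If, in addition, $A=N$ and $K$ is a cable of type $(p,w)$, then any such $d$ equals $\gcd(n,p)$, and $J$ is $T(\pm n,w)$.
\end{lemma}
\begin{proof}
Suppose $A\cong E_d(J)\cong E_{d'}(J')$ with $d,d'\mid n$, and let $F,F'$ be the groups of these two covers. Let $Q$ be the piece of $A$ containing $\partial A$; it is invariant under $C,F,F'$. The rationally null-homologous slope $\lambda$ on $\partial A$ is a lift of the longitude of $J$. It is also the full preimage of a meridian of the solid torus $A/C$. We induct on the number of pieces of $A$.

\subsection*{Case 1: $Q$ is hyperbolic}
We may assume the three groups act on $Q$ by isometries. They act on the cusp $\partial A$ by translations, and hence generate an abelian group $H$ whose exponent divides $n$. The group $C$ preserves each closed geodesic of slope $\lambda$ in $\partial A$, whereas $F$ permutes them freely, so $C\cap F=1$. Now $H/F$ is a subgroup of $G(X)$, where $X=Q/F$ is the root of $E(J)$. By Lemma \ref{lm:cyclic}, it is cyclic. Since it contains a copy of $C$, its order is $n$. Thus $|H|=nd$, and likewise $|H|=nd'$.

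\subsection*{Case 2: $Q$ is Seifert fibered and $Q\neq N$}
The longitude of $J$ is not a fiber of the root of $E(J)$, so $\lambda$ is not the fiber of $Q$. Hence $Q/C$ is not a composing space. As $\partial A$ is a $C$-invariant inner torus, $Q/C$ is a cable space and $Q$ has exactly two boundary tori, by Lemma \ref{lm:filling}\ref{itm:inner}. The closure of $A-Q$ is then $E_d(J_1)\cong E_{d'}(J_1')$, for companions $J_1,J_1'$ of $J,J'$, and $d=d'$ by induction.

\subsection*{Case 3: $Q=N$ is Seifert fibered}
Here $K$ is a cable of type $(p,w)$ with $\gcd(n,w)=1$, $A=N$, and $J$ is a torus knot $T(\pm a,b)$. Set $e:=\gcd(n,p)$. By Lemma \ref{lm:seifert}, the base of $A$ is a disk with $e$ points of order $w$ and one of order $n/e$. Apply the same lemma to $E_d(J)$. Since the genus is zero, we may assume $\gcd(b,d)=1$. The base then has $\alpha=\gcd(a,d)$ points of order $b$ and one of order $a/\alpha$.

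Comparing how often the most frequent order greater than one occurs gives $e=\alpha$. If $e\geq 2$, then $b=w$ and $a=n$, so $e=\gcd(n,d)=d$. If $e=1$, then $\{a,b\}=\{n,w\}$ and $d$ is prime to $ab$, so $d=1=e$. Both assertions follow.
\end{proof}

\begin{corollary}\label{cor:cable_root}
Suppose $K$ is a cable of type $(p,w)$, and $N$ is $C'$-invariant and different from $N'$. Then $\partial N$ is connected and $|p|=n$.
\end{corollary}
\begin{proof}
The root $N$ has $g=\gcd(n,w)$ boundary tori, and each cuts off a copy of the same manifold $E_{n/g}(J)$. One of these copies, say $A$, contains $N'$ and is $C'$-invariant. If $g\geq 2$, then $N/C'$ is a cable space by Lemma \ref{lm:filling}\ref{itm:fiber}, and $N$ has $g-1$ inner tori for $C'$. Each of them cuts off some $E_{n/(g-1)}(J')$. Therefore
\[A\cong E_{n/g}(J)\cong E_{n/(g-1)}(J'),\]
contradicting Lemma \ref{lm:degree} for $C'$.

Thus $g=1$, and $N=E_n(J_0)$, for a companion $J_0$ of $K'$. By Lemma \ref{lm:degree} for $C$, we have $\gcd(n,p)=n$ and $J_0=T(\pm n,w)$. We compute the multiplicity of the filling core in $\hat N$ in two ways, using Lemma \ref{lm:seifert}. In $\Sigma_n(T(p,w))$ it is $|p|/n$. In $\Sigma_n(J_0)$ the core is the branch curve, and its multiplicity is $1$. Hence $|p|=n$.
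\end{proof}

\begin{theorem}\label{teo:root}
Let $K'$ be an $n$-twin of a prime knot $K$, $n\geq 3$. After a conjugation, $C'$ preserves $N$, and one of the following holds:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $N$ is hyperbolic, and $C,C'$ are partners on $\hat N$;
\item $K$ is a cable of type $(\pm n,w)$, $N\neq N'$, and $\partial N$ is connected.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lm:closed_seifert}, $M$ is not Seifert fibered. Each of $C,C'$ fixes a vertex of the JSJ-tree, and hence inverts no edge. Both preserve the center of this finite tree, so some piece is invariant under both. Conjugating $C'$ by an element of $\langle C,C'\rangle$, choose such a piece $Q$ as close to $N$ as possible.

Suppose $Q\neq N$, and let $T\subset\partial Q$ be the outer torus for $C$. It is $C$-invariant, but by the choice of $Q$, it is invariant under no such conjugate of $C'$.

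If $Q$ is hyperbolic, then by Lemma \ref{lm:partners}\ref{itm:conjugate}, a conjugate of $C'$ commutes with $C$ on $\hat Q$. It preserves the fixed circle of $C$, which is the core at $T$, a contradiction.

If $Q$ is Seifert fibered, then $T$ is not $C'$-invariant, so by Lemma \ref{lm:filling}\ref{itm:inner}, the piece of $E(K')$ corresponding to $Q$ is a cable space, and $T$ is one of at least two inner tori for $C'$. Corollary \ref{cor:cable_root}, with $K,K'$ exchanged, shows that $Q\neq N'$. Thus $Q$ has an outer torus $T'$ for $C'$, and a third boundary torus $T''$. By Lemma \ref{lm:filling}\ref{itm:fiber}, $Q/C$ is a cable space as well. Hence some $c\in C$ carries $T'$ to $T''$, and some $c'\in C'$ carries $T''$ to $T$. The conjugate of $C'$ by $c'c$ preserves $T$, again a contradiction.

Therefore $Q=N$. If $N$ is hyperbolic, then by Lemma \ref{lm:partners}\ref{itm:conjugate}, we may assume $C'$ is equal to $C$ or is its partner on $\hat N$. Equality would imply $\tilde K'=\tilde K$, contradicting Corollary \ref{cor:same_axis}. If $N$ is Seifert fibered, then $N\neq N'$ by Lemma \ref{lm:common_root}, and Corollary \ref{cor:cable_root} applies.
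\end{proof}

\section{Determination problem}\label{sec:determination}
\subsection{Orders greater than two}

\begin{theorem}\label{teo:bound}
Let $K$ be a prime knot.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{itm:orders} $K$ has an $n$-twin for at most two integers $n\geq 3$. If there are two, then they are coprime and the root of $E(K)$ is hyperbolic.
\item\label{itm:one_twin} For each $n\geq 3$, $K$ has at most one $n$-twin, up to equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{itm:orders}: Let $X$ be the root of $E(K)$. If $X$ is a torus knot space, there is no such $n$ by Lemma \ref{lm:closed_seifert}. If $X$ is a cable space of type $(p,w)$, then $n=|p|$ by Theorem \ref{teo:root}. Suppose $X$ is hyperbolic. By Corollary \ref{cor:two_reducing}, it suffices to show that an $n$-twin $K'$ gives rise to a reducing subgroup of $G(X)$ of order $n$.

By Theorem \ref{teo:root}, we may assume $C,C'$ are partners on $\hat N$. By Lemma \ref{lm:partners}\ref{itm:disjoint}, $C'$ descends to a rotation group $\rho$ of order $n$ of $\hat N/C=\sphere$, with axis $a=a(C')/C$. It preserves $U_X$ and acts freely on $K_X$, so by \ref{F:linear}, we may regard it as a subgroup of $G(X)$.

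In the same way, $C$ descends to a rotation group $\rho'$ of $\hat N/C'=\sphere$, with axis $\tilde K/C'$. The quotients by $\rho$ and by $\rho'$ are the same $3$-sphere. In it, $K_X/\rho$ is the image of the axis of $\rho'$, and hence is trivial. Let $X'$ be the piece of $E(K')$ corresponding to $N$. By Lemma \ref{lm:filling}\ref{itm:filled}, the trivial link $U_{X'}\subset\hat N/C'$ is the image of the filling cores other than $a(C')$. It is $\rho'$-invariant and disjoint from the axis of $\rho'$, and
\[U_{X'}/\rho'=(U_X-a)/\rho.\]
Lemma \ref{lm:disks}, applied to $\rho'$ and $U_{X'}$, now shows that $\rho$ is reducing.

\ref{itm:one_twin}: Let $K',K''$ be $n$-twins of $K$, with $C',C''$ both as in Theorem \ref{teo:root}. Starting at $N$, we move away from $N$ along the JSJ-tree. At each step, the current piece $Q$ is invariant under all three groups and lies on the paths from $N$ to $N'$ and to $N''$. If $Q\neq N$, its outer torus $T$ for $C$ is therefore invariant and inner for both $C'$ and $C''$.

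Suppose $Q$ is hyperbolic. Then $C',C''$ are partners of $C$ on $\hat Q$. For $Q=N$, this is our assumption. For $Q\neq N$, the groups commute since they act on the cusp $T$ by translations, and only $C$ has the core at $T$ as its fixed circle. By Lemma \ref{lm:partners}\ref{itm:unique}, $C'$ and $C''$ have the same fixed circle in $\hat Q$, and it is $C$-invariant. If it lies in $Q$, then $K'\simeq K''$ by Corollary \ref{cor:same_axis}. Otherwise it is the core at a torus that is outer for both $C',C''$, and we move across this torus.

Suppose $Q$ is Seifert fibered. If $Q=N$, we move across the torus $\partial N$. If $Q\neq N$, then every torus in $\partial Q$ is inner for $C$ or for $C'$, so no filling slope is the fiber. By Lemma \ref{lm:filling}, $Q$ corresponds to a cable space in both $E(K')$ and $E(K'')$, and $T$ is its only inner torus for $C'$ and $C''$. If $\partial Q=T$, then $Q=N'=N''$, and $K'\simeq K''$ by Lemma \ref{lm:common_root}. Otherwise we move across the one remaining boundary torus.

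Since the tree is finite, the process terminates, and $K'\simeq K''$.
\end{proof}

\subsection{Knots with three common covers}
Place the Whitehead pattern in $D^2\times\R/\Z$ so that its clasp is at level $\frac12$, it meets level $0$ in two points, and it is invariant under $(z,t)\mapsto(\bar z,-t)$. Its preimage in the solid torus $V:=D^2\times\R/3\Z$ is a closed chain
\[L=L_0\cup L_1\cup L_2,\]
where $L_i$ is the component meeting the disk $D_i:=D^2\times\{i\}$, and the indices are taken modulo $3$. Each $L_i$ is null-homologous in $V$. Cutting $V$ along $D_i$ leaves a ball in which the other two components form a Hopf link. The exterior of $L$ in $V$ covers the Whitehead link exterior, and so is hyperbolic. The maps
\[\theta(z,t):=(z,t+1),\qquad s(z,t):=(\bar z,-t)\]
satisfy $\theta(L_i)=L_{i+1}$ and $s(L_i)=L_{-i}$.

\begin{lemma}[Direction]\label{lm:direction}
A self-homeomorphism of $(V,L)$ that exchanges $L_1$ and $L_2$ reverses the meridian of $V$.
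\end{lemma}
\begin{proof}
The preimage of $L$ in $D^2\times\R$ has components $\tilde L_j$, $j\in\Z$, and two of them have non-zero linking number if and only if their indices are consecutive. A lift of the homeomorphism therefore acts on the indices by $j\mapsto\epsilon j+c$, where $\epsilon=\pm1$ is the action on $H_1(V)$. This map is a transposition modulo $3$, so $\epsilon=-1$. As the orientation of $V$ is preserved, the meridian is reversed as well.
\end{proof}

Given an oriented knot $J$, identify $V$ with a tubular neighborhood of $J$ by the zero framing, so that $L$ becomes a link $L(J)\subset\sphere$. Fix coprime $m,n\geq 3$. For $\{i,j,k\}=\{0,1,2\}$, consider the $(\Z_m\times\Z_n)$-cover of $\sphere$ branched along $L_j$ with order $m$ and along $L_k$ with order $n$. It is a $3$-sphere, since $L_j\cup L_k$ is a Hopf link. The component $L_i$ has linking number $\pm1$ with each of the other two, so it represents a generator of $\Z_m\times\Z_n$. Its preimage is thus a knot, denoted by $K_{ijk}(J)$. Set
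\[K(J):=K_{012}(J),\qquad K'(J):=K_{021}(J).\]

\begin{lemma}[Common covers]\label{lm:common_covers}
$\Sigma_r(K(J))\cong\Sigma_r(K'(J))$ for $r=2,m,n$.
\end{lemma}
\begin{proof}
Let $M(x,y,z)$ be the $(\Z_x\times\Z_y\times\Z_z)$-cover of $\sphere$ branched along $L_0,L_1,L_2$ with orders $x,y,z$, respectively. Taking the quotient by one factor at a time, we obtain
\begin{align*}
\Sigma_m(K_{012}(J))&\cong M(m,m,n)\cong\Sigma_m(K_{102}(J)),\\
\Sigma_n(K_{012}(J))&\cong M(n,m,n)\cong\Sigma_n(K_{210}(J)).
\end{align*}
On $\partial V$, the map $\theta$ is isotopic to the identity, so it extends to a self-homeomorphism of $\sphere$. Hence $K_{021}(J)\simeq K_{102}(J)\simeq K_{210}(J)$, and the cases $r=m,n$ follow.

Let $-J$ be $J$ with the opposite orientation. The embedding of $V$ along $-J$ is the embedding along $J$ composed with $s$. Thus $L(-J)$ is $L(J)$ with the labels $1,2$ exchanged, and $K'(J)\simeq K(-J)$.

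On the other hand, we may tie the knot $J$ into the part of $V$ near $D_0$. In other words, $L(J)$ is obtained from the chain in an unknotted solid torus by modifying a ball $B$ that meets only $L_0$: two parallel straight arcs in $B$ are replaced with the untwisted $2$-parallel of an arc knotted as $J$. Rotating this tangle by $\pi$ so that its two ends are exchanged replaces $J$ with $-J$. Since $B$ is disjoint from $L_1\cup L_2$, it lifts to $mn$ disjoint balls, and $K(-J)$ is obtained from $K(J)$ by a Conway mutation in each. Mutation preserves the double branched cover \cite{Vir:76}, so the case $r=2$ follows.
\end{proof}

\begin{theorem}\label{teo:examples}
If $J$ is non-invertible, then $K(J)$ and $K'(J)$ are prime, and they are $2$-twins, $m$-twins and $n$-twins. Inequivalent knots $J$ give rise to inequivalent pairs.
\end{theorem}
\begin{proof}
Every loop in $E(J)$ has linking number zero with $L_1$ and $L_2$, so $E(J)$ lifts to $mn$ disjoint copies of itself in the exterior of $K(J)$. Their complement $X$ covers the orbifold $O$ obtained from the exterior of $L_0$ in $V$ by assigning the orders $m,n$ to $L_1,L_2$. By \ref{F:orbifold}, $O$ is hyperbolic. Thus $X$ is hyperbolic and is the root of the exterior of $K(J)$. In particular, $K(J)$ is prime and determines $J$. The same holds for $K'(J)$, whose root $X'$ covers the orbifold $O'$ with the orders $m,n$ exchanged. By Lemma \ref{lm:common_covers}, it remains to show that $K(J)\not\simeq K'(J)$.

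Suppose $h$ is an equivalence. We may assume it restricts to an isometry $X\rightarrow X'$, which conjugates $G(X)$ to $G(X')$. The groups of the covers $X\rightarrow O$ and $X'\rightarrow O'$ are subgroups of order $mn$ in $G(X)$ and $G(X')$, respectively. By Lemma \ref{lm:cyclic}, they are the only such subgroups. Hence $h$ descends to an orbifold isomorphism $O\rightarrow O'$ preserving the meridional slope of $L_0$. This gives a self-homeomorphism $\bar h$ of $(V,L)$, and since $m\neq n$, it exchanges $L_1$ and $L_2$.

By Lemma \ref{lm:direction}, $\bar h$ reverses the meridian of $V$. Now $h$ carries a copy of $E(J)$ onto a copy of $E(J)$, and agrees with $\bar h$ on the boundary. We thus obtain an orientation-preserving self-homeomorphism of $E(J)$ that reverses the meridian. It extends to $\sphere$ and reverses $J$, contradicting that $J$ is non-invertible.
\end{proof}

There are infinitely many non-invertible knots by Trotter \cite{Tro:63}, so Theorem \ref{intro:teo:examples} follows.

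\begin{proof}[Proof of Corollary \ref{intro:cor:sets}]
If $S\subset\{2,m,n\}$ with $m,n\geq 3$ coprime, then $S$ does not determine prime knots by Theorem \ref{teo:examples}. Otherwise $S-\{2\}$ contains three integers, or two integers that are not coprime, and $S$ determines prime knots by Theorem \ref{teo:bound}\ref{itm:orders}. The set $\{2,3,4\}$ and its subsets are of the first kind, while every set with at least four elements is of the second.
\end{proof}

\end{document}
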